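\documentclass[reqno,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The bifurcations of the folded node: a short proof]{On the pitchfork and transcritical bifurcations of the folded node: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak canard of the folded node bifurcates when the eigenvalue ratio $\mu$ crosses an integer $n$. The bifurcation is transcritical for odd $n$ (Wechselberger) and a pitchfork for even $n$ (Kristiansen). We give one elementary proof of both statements, including the directions of the bifurcations. We write the normal form as the scalar equation $\ddot u-t\dot u+\mu u=u\dot u$ and use a Wronskian to read off the splitting of the invariant manifolds from the residual of a polynomial approximate solution. No Melnikov theory is required. The cubic coefficient of the pitchfork comes out as a sum of positive terms.
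\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A folded node is a point on the fold of a critical manifold, in a system with two slow variables and one fast, through which a whole sector of slow orbits passes from the attracting sheet to the repelling one. The canards near such a point organize the small oscillations of many mixed-mode patterns, see \cite{review}. After blowup, the dynamics is governed to leading order by
\begin{align}\label{nf}
\begin{split}
 \dot x&=\tfrac12\mu y-(\mu+1)z,\\
 \dot y&=1,\\
 \dot z&=x+z^2,
\end{split}
\end{align}
where $\mu$ is the ratio of the strong to the weak eigenvalue. The two sheets continue as invariant surfaces $W^{cu}(\mu)$ and $W^{cs}(\mu)$ of \eqref{nf}. Both contain the weak canard
\begin{align*}
 \gamma:\ (x,y,z)=\left(\tfrac12-\tfrac14t^2,\ t,\ \tfrac12t\right).
\end{align*}

Szmolyan and Wechselberger \cite{SW} showed that the surfaces are tangent along $\gamma$ exactly when $\mu\in\mathbb N$; see also Beno\^it \cite{B} on these resonances. Wechselberger \cite{W05} obtained the transcritical bifurcation at odd $\mu$ from his Melnikov theory on non-compact domains \cite{W02}, and conjectured a pitchfork at even $\mu$. The relevant third order integral was checked by computer for $\mu\le20$ in \cite[App.~A]{MW}. Kristiansen \cite{K} then proved the conjecture. He developed a time-reversible form of the Melnikov theory, solved the second variational equation along $\gamma$, and evaluated the integral as a sum with terms of both signs, whose ratios he estimated.

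In this paper, we prove both results by a shorter route. We insert a polynomial into a scalar form of \eqref{nf}, and show that the leading term of the residual determines the distance between the two surfaces, whatever the order of that term. A polynomial ansatz with one term settles the odd case, and one with two terms settles the even case. The exponential dichotomies, weighted function spaces and fixed point arguments of \cite{W02,W05,K} are not needed, and neither are reversibility and singularity theory.

\subsection{The folded node: Background}
In the global coordinates
\begin{align*}
 t=y,\qquad u=2z-y,\qquad p=2x+2z^2-1,
\end{align*}
the system \eqref{nf} reads $\dot u=p$, $\dot p=(t+u)p-\mu u$. It is therefore the scalar equation
\begin{align}\label{scalar}
 N_\mu(u):=\ddot u-t\dot u+\mu u-u\dot u=0,
\end{align}
and $\gamma$ is the solution $u=0$.

We recall the objects that enter the theorem. Fix $n\in\mathbb N$. The surfaces $W^{cs}$ and $W^{cu}$ are center manifolds at $t=+\infty$ and $t=-\infty$, respectively. Putting $\xi=u/t$, $\eta=t^{-2}$ and dividing the vector field by $t$, we get at either end
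\begin{align*}
 p'=(1+\xi)p-\mu\xi,\qquad \xi'=\eta(p-\xi),\qquad \eta'=-2\eta^2,\qquad \mu'=0.
\end{align*}
The equilibrium $(p,\xi,\eta,\mu)=(0,0,0,n)$ has the eigenvalue $1$ in the $p$-direction and a triple eigenvalue $0$. By the center manifold theorem \cite{V}, there is a smooth, locally invariant graph $p=F(\xi,\eta,\mu)$ through it. This graph repels, so it contains every forward orbit that stays near the equilibrium. In particular, it contains $p=\xi=0$, $\eta\ge0$. For large $T$, the surfaces $W^{cs}(\mu)$ (upper sign) and $W^{cu}(\mu)$ (lower sign) are thus given near $\gamma$ by
\begin{align}\label{graph}
 \dot u=F_\pm(u/t,t^{-2},\mu)\quad\text{for }\pm t\ge T,\qquad\text{where } F_\pm(0,t^{-2},\mu)=0,
\end{align}
and they are extended along $\gamma$ by the flow. This is the description of \cite[Section~1.1]{K}, where the equivalent coordinates $(y/z,z^{-2})$ take the place of $(\xi,\eta)$.

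Center manifolds are not unique, and we allow any choice of $F_+$ and $F_-$. The symmetric choice of \cite{K} is $F_+=F_-$. As usual, `smooth' may be read as $C^\ell$ with $\ell$ arbitrarily large.

The splitting is measured in the section $\Sigma=\{z=0\}=\{t+u=0\}$. As in \cite[Section~3]{K}, we use the coordinates
\begin{align*}
 (x_1,x_2)=\left(\tfrac12\dot u,-u\right),\qquad
 (v,w)=\begin{cases}(x_1,x_2)&n\text{ odd},\\ (x_2,x_1)&n\text{ even}.\end{cases}
\end{align*}
Let $\mu=n+\alpha$ with $\alpha$ small. We will see in Section~\ref{sec:split} that $W^{cs}(\mu)\cap\Sigma$ and $W^{cu}(\mu)\cap\Sigma$ are locally graphs $w=h_{cs}(v,\alpha)$ and $w=h_{cu}(v,\alpha)$. The intersections of the surfaces near $\gamma$ are then the roots of
\begin{align}\label{D}
 D(v,\alpha):=h_{cu}(v,\alpha)-h_{cs}(v,\alpha).
\end{align}

\subsection{Main result}
The following is \cite[Theorem~1.4]{K}, the main theorem of that paper. Its first item goes back to \cite{W05}.

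\begin{theorem}\label{main}
For every $n\in\mathbb N$ there are a smooth function $E\neq0$ and a local diffeomorphism $\phi:(v,\alpha)\mapsto(\tilde v,\tilde\alpha)$, with
\begin{align*}
 \phi(0,0)=(0,0),\qquad D\phi(0,0)=\operatorname{diag}\,(d_1(n),d_2(n)),\qquad d_1(n),d_2(n)>0,
\end{align*}
such that the following holds near $(v,\alpha)=(0,0)$.
\begin{enumerate}
 \item If $n=2k-1$, then the bifurcation is transcritical:
 \[D(v,\alpha)=E(v,\alpha)\,\tilde v\,\big(\tilde\alpha+(-1)^k\tilde v\big).\]
 \item If $n=2k$, then the bifurcation is a pitchfork:
 \[D(v,\alpha)=E(v,\alpha)\,\tilde v\,\big(\tilde\alpha+\tilde v^2\big).\]
\end{enumerate}
\end{theorem}

The proof gives $\tilde\alpha=\alpha$ and a $\tilde v$ that depends on $v$ only.

Several ingredients come from earlier work. The linear part of \eqref{scalar} is the Weber equation of \cite{SW,W05}. Our Wronskian is the scalar counterpart of the adjoint solution in Melnikov's method, and our polynomials are the first terms of the usual Lyapunov--Schmidt expansion. From \cite{K} we take two ideas: to solve the inhomogeneous Weber equation in the Hermite basis, and to pair terms of opposite sign in the resulting sum. What we add is the splitting formula of Theorem~\ref{split}, and a symmetric form \eqref{B} of that sum, which needs no estimate.

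\subsection{Overview}
Section~\ref{sec:split} contains the splitting formula, and Section~\ref{sec:proof} deduces Theorem~\ref{main} from it. We conclude in Section~\ref{sec:concl}. The classical facts about Hermite polynomials that we use are derived in Appendix~\ref{app:H}. Appendix~\ref{app:K}, which is not part of the proof, checks our coefficients against \cite{K}.

\section{A splitting formula for approximate solutions}\label{sec:split}
Let $H_j$ be the monic Hermite polynomials, orthogonal for
\begin{align*}
 \langle f,g\rangle=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty e^{-t^2/2}f(t)g(t)\,dt.
\end{align*}
Put $H=H_n$ and $Lr=\ddot r-t\dot r+nr$. Since $LH=0$, every $r\in C^2$ satisfies
\begin{align}\label{wr}
 \frac{d}{dt}\Big(e^{-t^2/2}\big(H\dot r-\dot Hr\big)\Big)=e^{-t^2/2}H\,Lr.
\end{align}
We take $T$ in \eqref{graph} so large that $H(\pm T)\ne0$.

Throughout this section, $s$ is a small parameter, $\mu=n+\alpha(s)$, and we assume the following.
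\begin{itemize}
 \item[(H)] $U(t,s)=sH(t)+\mathcal O(s^2)$ and $\alpha(s)=\mathcal O(s)$ are polynomials, and
 \[N_{\mu}(U)=s^mf(t)+\mathcal O(s^{m+1})\]
 for an integer $m\ge2$ and a polynomial $f$.
\end{itemize}
Let $u_+(t,s)$ and $u_-(t,s)$ be the solutions of \eqref{scalar} in $W^{cs}(\mu)$ and $W^{cu}(\mu)$, respectively, determined by \eqref{graph} and
\[u_\pm(\pm T,s)=U(\pm T,s).\]
They vanish for $s=0$. Hence, on any compact $t$-interval, they exist and are smooth for all sufficiently small $s$. In particular, their Taylor coefficients at $s=0$ are defined for all $t\in\mathbb R$. All $\mathcal O$-terms below are Taylor remainders in $s$ and may be differentiated in $t$. No uniformity as $|t|\to\infty$ is claimed or used.

\begin{lemma}\label{shadow}
We have $u_\pm=U-s^mr_\pm(t)+\mathcal O(s^{m+1})$, where
\begin{align}\label{half}
 \big(H\dot r_\pm-\dot Hr_\pm\big)(0)=-\int_0^{\pm\infty}e^{-t^2/2}Hf\,dt.
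\end{align}
\end{lemma}

\begin{proof}
We treat $u_+$; the proof for $u_-$ is the same. Let $u_j=\partial_s^ju_+|_{s=0}$. Differentiating \eqref{graph} $j$ times with respect to $s$ gives
\begin{align*}
 \dot u_j=t^{-1}\,\partial_\xi F_+(0,t^{-2},n)\,u_j+R_j,\qquad t\ge T,
\end{align*}
where $R_j$ is a polynomial in $u_1,\dots,u_{j-1}$ with bounded coefficients. The coefficient of $u_j$ is at most $\mathrm{const}/t$ in absolute value. By Gronwall's inequality and induction, each $u_j$ and $\dot u_j$ therefore grows at most like a power of $t$ as $t\to\infty$.

Now suppose that $U-u_+=s^jr(t)+\mathcal O(s^{j+1})$ for some $1\le j\le m$. This is true for $j=1$. Since $U$, $u_+$ and $\alpha$ are $\mathcal O(s)$,
\begin{align*}
 N_\mu(U)=N_\mu(U)-N_\mu(u_+)=s^jLr+\mathcal O(s^{j+1}).
\end{align*}
So $Lr=0$ if $j<m$, and $Lr=f$ if $j=m$. As $r$ and $\dot r$ grow at most like a power of $t$, we may integrate \eqref{wr} up to $+\infty$:
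\begin{align}\label{tail}
 e^{-t^2/2}\big(H\dot r-\dot Hr\big)(t)=-\int_t^\infty e^{-\tau^2/2}H\,Lr\,d\tau.
\end{align}
If $j<m$, then $r(T)=0$, $H(T)\neq0$ and \eqref{tail} give $\dot r(T)=0$. Hence $r\equiv0$, and we can replace $j$ by $j+1$. In this way we reach $j=m$, where \eqref{tail} at $t=0$ is \eqref{half}.
\end{proof}

We now pass from the plane $t=0$ to $\Sigma$, using $(x_1,x_2)$ as coordinates on both. The transition map is smooth. For a point of size $\delta$, both the time of flight and $(\dot x_1,\dot x_2)$ are of order $\delta$. The map therefore fixes the origin and has the identity as its derivative there, for every $\mu$. By Lemma~\ref{shadow}, the points $q_\pm(s)$ at which $u_\pm$ cross $\Sigma$ thus satisfy
\begin{align}
 q_\pm&=s\big(\tfrac12\dot H(0),-H(0)\big)+\mathcal O(s^2),\label{q}\\
 q_--q_+&=s^m\big(\tfrac12\dot r(0),-r(0)\big)+\mathcal O(s^{m+1}),\qquad r:=r_+-r_-.\label{dq}
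\end{align}
Since $H$ has the parity of $n$, \eqref{q} says that $(v,w)=(\kappa s,0)+\mathcal O(s^2)$, where by \eqref{H0}
\begin{align}\label{kappa}
 \kappa=\begin{cases}\frac12\dot H(0)=\frac12(-1)^{k-1}(2k-1)!!&n=2k-1,\\[2pt]
 -H(0)=(-1)^{k-1}(2k-1)!!&n=2k.\end{cases}
\end{align}

This applies to $U=sH$, $\alpha=0$, which satisfies (H) with $m=2$. It shows that $W^{cs}(n)\cap\Sigma$ and $W^{cu}(n)\cap\Sigma$ are tangent to the $v$-axis. So $h_{cs}$ and $h_{cu}$ in \eqref{D} are well defined and smooth, and their $v$-derivatives vanish at $(0,0)$. Both surfaces contain $\gamma$ for every $\mu$, so
\[D(v,\alpha)=v\,G(v,\alpha)\]
with $G$ smooth.

\begin{theorem}\label{split}
Assume \textnormal{(H)}, and let $v(s)=\kappa s+\mathcal O(s^2)$ be the $v$-coordinate of $q_+(s)$. Then
\begin{align*}
 G(v(s),\alpha(s))=c\,\langle f,H\rangle\,s^{m-1}+\mathcal O(s^m),\qquad c:=(-1)^n\kappa^{-2}\sqrt{\pi/2}.
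\end{align*}
\end{theorem}

\begin{proof}
The $v$-coordinates of $q_-$ and $q_+$ differ by $\mathcal O(s^m)$, and $\partial_vh_{cu}=\mathcal O(s)$ between them. Hence $D(v(s),\alpha(s))$ equals the $w$-component of \eqref{dq} up to $\mathcal O(s^{m+1})$. By \eqref{half},
\[H(0)\dot r(0)-\dot H(0)r(0)=-\sqrt{2\pi}\,\langle f,H\rangle.\]
For odd $n$ this reads $-r(0)=c\kappa\langle f,H\rangle$, and for even $n$ it reads $\frac12\dot r(0)=c\kappa\langle f,H\rangle$. In both cases $D(v(s),\alpha(s))=c\kappa\langle f,H\rangle s^m+\mathcal O(s^{m+1})$. Now divide by $v(s)$.
\end{proof}

\section{Application of Theorem~\ref{split}: Proof of Theorem~\ref{main}}\label{sec:proof}
We need the signs of two numbers. We state them first and verify them at the end of the section.

\begin{lemma}\label{signs}
Let $A=\langle H\dot H,H\rangle$.
\begin{enumerate}
 \item If $n$ is odd, then $A>0$.
 \item If $n$ is even, then $A=0$, and there is a polynomial $P$ with $LP=H\dot H$ and
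 \[B:=-\Big\langle\frac{d}{dt}(HP),H\Big\rangle>0.\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Step (a): any $n$.} Take $U=sH$ and $\alpha=\lambda s$ with $\lambda\in\mathbb R$. Then $N_\mu(U)=s^2(\lambda H-H\dot H)$, and Theorem~\ref{split} gives
\[G(v(s),\lambda s)=c\,(\lambda\,n!-A)\,s+\mathcal O(s^2).\]
As $\lambda$ is arbitrary, we have $G=0$, $\partial_\alpha G=c\,n!\neq0$ and $\partial_vG=-cA/\kappa$ at the origin. By the implicit function theorem, the zero set of $G$ is a graph $\alpha=a(v)$ with $a(0)=0$, and
\begin{align}\label{factor}
 D(v,\alpha)=E_0(v,\alpha)\,v\,\big(\alpha-a(v)\big),\qquad E_0(0,0)=c\,n!,\qquad a'(0)=\frac{A}{\kappa\,n!},
\end{align}
with $E_0$ smooth.

\textbf{Step (b): $n=2k-1$.} By \eqref{kappa} and Lemma~\ref{signs}, $a'(0)$ has the sign $(-1)^{k-1}$. Put $\tilde v=(-1)^{k-1}a(v)$. Then $\alpha-a(v)=\alpha+(-1)^k\tilde v$.

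\textbf{Step (c): $n=2k$.} Take $U=sH+s^2P$ and $\alpha=0$. Then
\[N_n(U)=-s^3\frac{d}{dt}(HP)-s^4P\dot P,\]
and Theorem~\ref{split} gives $G(v(s),0)=cBs^2+\mathcal O(s^3)$. Comparing with \eqref{factor}, we find
\[a(v)=-\frac{B}{\kappa^2\,n!}\,v^2+\mathcal O(v^3).\]
Since $B>0$, we may put $\tilde v=v\sqrt{-a(v)/v^2}$. Then $\alpha-a(v)=\alpha+\tilde v^2$.

In both (b) and (c), $\tilde v$ is a smooth function of $v$ that vanishes at $0$ and has a positive derivative there. The theorem follows from \eqref{factor} with $\tilde\alpha=\alpha$ and $E=E_0\,v/\tilde v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{signs}]
Differentiating the expansion \eqref{square} of $H_l^2$ gives
\begin{align}\label{HH}
 H_l\dot H_l=l!\sum_{j=1}^l\binom lj\frac{H_{2j-1}}{(j-1)!}.
\end{align}
Take $l=n$. If $n$ is odd, then $H_n$ occurs in this sum with a positive coefficient, so $A>0$.

If $n$ is even, then $H_n$ does not occur, so $A=0$. Since $LH_{2j-1}=(n+1-2j)H_{2j-1}$, the polynomial
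\[P=n!\sum_{j=1}^n\binom nj\frac{H_{2j-1}}{(j-1)!\,(n+1-2j)}\]
solves $LP=H\dot H$. By \eqref{ladder} and \eqref{ortho},
\[B=-\langle H_nP,H_{n+1}\rangle=-\frac{1}{n+1}\langle P,H_{n+1}\dot H_{n+1}\rangle.\]
Using \eqref{HH} with $l=n+1$ and orthogonality, we get
\begin{align}\label{Braw}
 B=n!^2\sum_{j=1}^n\binom nj\binom{n+1}j\frac{(2j-1)!}{(j-1)!^2\,(2j-n-1)}.
\end{align}
Put $i=n+1-j$, which also runs from $1$ to $n$. Then
\[2j-n-1=j-i,\qquad \frac{(2j-1)!}{(j-1)!^2}=\frac j2\binom{2j}j,\qquad j\binom{n+1}j=(n+1)\binom ni.\]
We insert these identities, and then average over the exchange of $i$ and $j$:
\begin{align}\label{B}
\begin{split}
 B&=\frac{n!\,(n+1)!}{2}\sum_{i+j=n+1}\binom ni\binom nj\frac{\binom{2j}j}{j-i}\\
 &=\frac{n!\,(n+1)!}{4}\sum_{i+j=n+1}\binom ni\binom nj\frac{\binom{2j}j-\binom{2i}i}{j-i}.
\end{split}
\end{align}
Every term of the last sum is positive, because $\binom{2j}j$ increases with $j$.
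\end{proof}

\section{Conclusion}\label{sec:concl}
Both bifurcations of the weak canard can be read off from the polynomials $sH_n$ and $sH_n+s^2P$. The only information about $W^{cs}$ and $W^{cu}$ at infinity that enters is \eqref{graph}, and it serves only to discard the boundary term in \eqref{tail}. This is why the choice of center manifolds is immaterial. The parity of $n$ decides whether $H_n$ occurs in $H_n\dot H_n$, and with it the type of the bifurcation. The pitchfork opens towards $\mu<n$ because the central binomial coefficients increase.

\appendix
\section{Hermite polynomials}\label{app:H}
The monic Hermite polynomials are defined by
\[g(t,a):=e^{at-a^2/2}=\sum_{j\ge0}H_j(t)\frac{a^j}{j!}.\]
(The paper \cite{K} uses the physicists' normalization instead.) The following facts are classical.

\begin{lemma}
$H_j$ has the parity of $j$, and for every polynomial $q$,
\begin{gather}
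 \dot H_j=jH_{j-1},\qquad H_{j+1}=tH_j-\dot H_j,\qquad \ddot H_j-t\dot H_j=-jH_j,\label{ladder}\\
 \dot H_{2k-1}(0)=-H_{2k}(0)=(-1)^{k-1}(2k-1)!!,\label{H0}\\
 \langle H_i,H_j\rangle=j!\,\delta_{ij},\qquad \langle\dot q,H_j\rangle=\langle q,H_{j+1}\rangle,\label{ortho}\\
 H_l^2=l!\sum_{j=0}^l\binom lj\frac{H_{2j}}{j!}.\label{square}
\end{gather}
\end{lemma}

\begin{proof}
The parity follows from $g(-t,-a)=g(t,a)$. The relations $\partial_tg=ag$ and $\partial_ag=tg-\partial_tg$ give the first two identities in \eqref{ladder}, and these imply the third. The second identity at $t=0$, together with $g(0,a)=e^{-a^2/2}$, gives \eqref{H0}. Combined with an integration by parts, it also gives the second identity in \eqref{ortho}. Finally,
\[g(t,a)\,g(t,b)=e^{ab}g(t,a+b).\]
The Gaussian mean of the right hand side is $e^{ab}$, which gives the first identity in \eqref{ortho}. Comparing the coefficients of $a^lb^l$ gives \eqref{square}.
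\end{proof}

\section{Comparison with Kristiansen's coefficients}\label{app:K}
For $n=2k$, steps (a) and (c) give
\begin{align*}
 \frac{\partial^2D}{\partial v\partial\alpha}(0,0)=c\,n!=\sqrt{\frac\pi2}\,\frac{(2k)!!}{(2k-1)!!},\qquad
 \frac{\partial^3D}{\partial v^3}(0,0)=\frac{6cB}{\kappa^2}=\frac{3\sqrt{2\pi}\,B}{(2k-1)!!^4}.
\end{align*}
Both agree with the formulas in \cite[Section~3]{K}; for the second, replace $j$ by $n-j$ in \eqref{Braw}. For example, \eqref{B} gives $B=48$ for $n=2$ and $B=614400$ for $n=4$. The corresponding third derivatives are $360.95\ldots$ and $57039.7\ldots$, as tabulated in \cite[App.~B]{K}.

\begin{thebibliography}{9}

\bibitem{B} \'E.~Beno\^it, \emph{Perturbation singuli\`ere en dimension trois: canards en un point pseudo-singulier n\oe ud}, Bull. Soc. Math. France 129 (2001), 91--113.

\bibitem{review} M.~Desroches, J.~Guckenheimer, B.~Krauskopf, C.~Kuehn, H.~M.~Osinga and M.~Wechselberger, \emph{Mixed-mode oscillations with multiple time scales}, SIAM Rev. 54 (2012), 211--288.

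\bibitem{K} K.~Uldall Kristiansen, \emph{On the pitchfork bifurcation of the folded node and other unbounded time-reversible connection problems in $\mathbb R^3$}, arXiv:2003.06817 (2020).

\bibitem{MW} J.~Mitry and M.~Wechselberger, \emph{Folded saddles and faux canards}, SIAM J. Appl. Dyn. Syst. 16 (2017), 546--596.

\bibitem{SW} P.~Szmolyan and M.~Wechselberger, \emph{Canards in $\mathbb R^3$}, J. Differential Equations 177 (2001), 419--453.

\bibitem{V} A.~Vanderbauwhede, \emph{Centre manifolds, normal forms and elementary bifurcations}, Dynamics Reported 2 (1989), 89--169.

\bibitem{W02} M.~Wechselberger, \emph{Extending Melnikov theory to invariant manifolds on non-compact domains}, Dyn. Syst. 17 (2002), 215--233.

\bibitem{W05} M.~Wechselberger, \emph{Existence and bifurcation of canards in $\mathbb R^3$ in the case of a folded node}, SIAM J. Appl. Dyn. Syst. 4 (2005), 101--139.

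\end{thebibliography}
\end{document}
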